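\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large A Short Computer-Free Solution to the Cvetkovi\'{c}--Rowlinson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cvetkovi\'{c} and Rowlinson conjectured in 1990 that no outerplanar graph of order $n$ has larger spectral radius than the fan $K_1\vee P_{n-1}$. Tait and Tobin proved this for large $n$. Lin and Ning showed that $n=6$ is the only exception, using a structural argument for $n\geq17$ and a computer search for $n\leq16$. We give a short proof of their result for all $n\geq2$, with uniqueness of the extremal graph. It uses no computer and no enumeration of graphs, and its only spectral tool is the Perron--Frobenius theorem.
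\end{abstract}

The question of how large the spectral radius $\lambda(G)$ of a planar graph $G$ can be goes back to Schwenk and Wilson \cite{SW78}. A series of upper bounds, beginning with that of Hong \cite{H88}, led to the estimate $\lambda(G)\leq2+\sqrt{2n-6}$ of Ellingham and Zha \cite{EZ00} for planar graphs of order $n\geq3$. Boots and Royle \cite{BR91} and Cao and Vince \cite{CV93} proposed $K_2\vee P_{n-2}$ as the extremal graph for $n\geq9$. Here $P_m$ is the path of order $m$, and the join $\vee$ adds all edges between two disjoint graphs. Their conjecture was proved for large $n$ by Tait and Tobin \cite{TT17}, and in full in a recent preprint of Liu, Ning and Wang \cite{LNW26}.

This article concerns the corresponding problem for \emph{outerplanar} graphs, those that can be drawn in the plane without crossings and with every vertex on the outer face. We call $K_1\vee P_{n-1}$ the \emph{fan}.

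\begin{conj}[Cvetkovi\'{c}, Rowlinson \cite{CR90}]\label{Conj}
Every outerplanar graph $G$ of order $n$ satisfies $\lambda(G)\leq\lambda(K_1\vee P_{n-1})$.
\end{conj}

Rowlinson \cite{R90} settled the case of maximal outerplanar graphs with no internal triangle. Cao and Vince \cite{CV93} gave a general upper bound, which Shu and Hong \cite{SH00} sharpened to $\frac32+\sqrt{n-\frac74}$. Tait and Tobin \cite{TT17} proved the conjecture for all sufficiently large $n$, and the problem was then closed by Lin and Ning.

\begin{thm}[Lin, Ning \cite{LN21}]\label{Thm-LN}
Conjecture \ref{Conj} holds for every $n\geq2$ other than $n=6$, and fails for $n=6$.
\end{thm}

For $n\geq17$, their proof combines the Shu--Hong bound, edge counts based on forbidden minors, and a final exchange of edges. For $6\leq n\leq16$ it is a computer search, over a family of up to about six million graphs when $n=16$. We know of no later proof. Hypergraph versions of the problem are treated in \cite{ELW22,LO26}, and the minimum over maximal outerplanar graphs is found in \cite{O26}.

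Our aim is a proof of Theorem \ref{Thm-LN} that can be checked entirely by hand. We first obtain the following statement by summing the eigenvalue equations over the neighbors of one vertex, and then over its non-neighbors.

\begin{thm}\label{Thm-Main}
For $n\geq12$, the fan is the only outerplanar graph of order $n$ with maximum spectral radius.
\end{thm}

The same two sums, estimated a little more carefully, then handle $n\leq11$ and produce the exceptional graph of order $6$. The complete statement is Theorem \ref{Thm-All}.

We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $d_S(v)$ for the number of its neighbors in a set $S$. By the Perron--Frobenius theorem, a connected graph $G$ has a positive \emph{Perron vector} $x$, which satisfies the \emph{eigenvalue equation} $\lambda(G)x_v=\sum_{w\in N(v)}x_w$ at each vertex $v$. Moreover, $\lambda(G)$ is at least the average degree of $G$, and is larger than the spectral radius of any proper subgraph. An outerplanar graph is \emph{maximal} if adding any edge destroys outerplanarity. For $n\geq3$, such a graph is a triangulated $n$-gon (see \cite[Exercise 11.2.7]{BM08}), so it is connected and has $2n-3$ edges. Hence an outerplanar graph of order $n$ with maximum spectral radius is maximal. Let $G_1$ be the hexagon with three chords forming a triangle (Figure \ref{fig1}).

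We need two lemmas. The first is the standard construction of a triangulated polygon one triangle at a time.

\begin{lem}\label{Lem:Order}
Let $u$ be a vertex of a maximal outerplanar graph $G$ of order at least $3$.
\begin{itemize}
\item[(i)] The set $N(u)$ induces a path.
\item[(ii)] The vertices can be ordered, with $\{u\}\cup N(u)$ first, so that each remaining vertex $w$ has exactly two earlier neighbors. These two \emph{parents} of $w$ are adjacent, and no two vertices have the same pair of parents.
\item[(iii)] No vertex has more than two neighbors of degree $2$.
\end{itemize}
\end{lem}

\begin{proof}
The triangles at $u$ form a polygon on $\{u\}\cup N(u)$, triangulated as a fan. Attach the other triangles one by one, each along a side of the current polygon. This side is a chord of $G$ separating the new triangle from the earlier ones. So each step adds one new vertex, joined to the two ends of the side, and that side is never used again. This gives (i) and (ii). Both edges at a vertex of degree $2$ lie on the outer cycle, which gives (iii).
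\end{proof}

For $t\geq3$, put
\[
\eps(t)=\frac1t+\frac1{t-2}=\frac{2(t-1)}{t(t-2)},\qquad h(t)=t^2-2t+\eps(t).
\]
On $[3,\infty)$ the function $\eps$ is decreasing, and $h$ is increasing because $h'(t)\geq4-\frac19-1$.

\begin{lem}\label{Lem:Lower}
Let $\lambda$ be the maximum spectral radius of an outerplanar graph of order $n\geq6$. Then
\begin{gather}
h(\lambda)\geq n-1,\label{eq:h}\\
\lambda\geq1+\sqrt{n-1},\quad\text{and so}\quad\lambda^2-2\lambda\geq n-2.\label{eq:low}
\end{gather}
\end{lem}

\begin{proof}
Let $\mu$ be the spectral radius of the fan, so that $\lambda\geq\mu\geq4-\frac6n\geq3$. Scale its Perron vector to have entry $1$ at the center and entries $y_1,\ldots,y_{n-1}$ along the path. Then $\sum_iy_i=\mu$, and the eigenvalue equations along the path add up to
\[
\mu^2=n-1+2\mu-y_1-y_{n-1}.
\]
The number $y=\max_iy_i$ satisfies $\mu y\leq1+2y$, so $y\leq\frac1{\mu-2}$. Thus $y_1$ and $y_{n-1}$ are at most $\frac{1+y}{\mu}\leq\frac12\eps(\mu)$, and $h(\lambda)\geq h(\mu)\geq n-1$.

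For $n\geq7$ we have $h(1+\sqrt{n-1})=n-2+\frac{2\sqrt{n-1}}{n-2}<n-1$, so \eqref{eq:low} follows from \eqref{eq:h}. For $n=6$, use $\lambda(G_1)=1+\sqrt5$: a Perron vector of $G_1$ has entries $1$ on the central triangle and $2/(1+\sqrt5)$ elsewhere.
\end{proof}

\vspace{0.3cm}
\noindent
{\bf Proof of Theorem \ref{Thm-Main}.}
Until the last step we assume only that $n\geq6$. Let $G$ be an outerplanar graph of order $n$ with maximum spectral radius $\lambda$. Then $G$ is maximal, and $\lambda>3$ by \eqref{eq:low}. Scale its Perron vector $x$ so that the largest entry is $x_u=1$. The eigenvalue equations give
\[
x_v\leq\min\{1,\,d(v)/\lambda\}\qquad\text{for every vertex }v.
\]
Let $v_1v_2\cdots v_d$ be the path induced by $A=N(u)$, and write $x_i$ for $x_{v_i}$. The equation at $u$ reads $x_1+\cdots+x_d=\lambda$, so $d\geq4$. Let $B=V(G)\setminus(A\cup\{u\})$ and $k=|B|=n-1-d$. Note that $G$ is the fan if $k=0$. Fix an ordering as in Lemma \ref{Lem:Order}, and put
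\[
\eta=x_1+x_d,\qquad
\sigma=\sum_{w\in B}d_A(w)x_w,\qquad
\delta=\sum_{w\in B}\ \sum_{p\text{ a parent of }w}(1-x_p)\ \geq0.
\]

We begin with the sum over $A$, as in \cite{TT17} and \cite{LN21}.

\begin{claim}\label{Claim:A}
$\lambda^2-2\lambda=d-\eta+\sigma$, and hence $\sigma\geq k+\eta-\eps(\lambda)$.
\end{claim}

\begin{proof}
The eigenvalue equations at $v_1,\ldots,v_d$ add up to $\lambda^2=d+(2\lambda-\eta)+\sigma$. Now apply \eqref{eq:h} with $n-1=d+k$.
\end{proof}

\begin{claim}\label{Claim:Min}
$x_i\geq\frac1{\lambda-1}$ for all $i$. In particular, $\eta\geq\frac2{\lambda-1}$.
\end{claim}

\begin{proof}
Each $v_i$ is adjacent to $u$ and to another vertex of $A$. So $m=\min_ix_i$ satisfies $\lambda m\geq1+m$.
\end{proof}

The sum over $B$ is the main step.

\begin{claim}\label{Claim:B}
$\lambda\sigma\leq4k-2\delta$.
\end{claim}

\begin{proof}
Let $X=\sum_{w\in B}x_w$, and add the eigenvalue equations at the vertices of $B$. The earlier neighbors, that is, the parents, contribute $2k-\delta$ in total. A vertex $z\in B$ appears as a later neighbor once for each of its parents in $B$, and it has $2-d_A(z)$ such parents. Therefore
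\[
\lambda X=(2k-\delta)+(2X-\sigma).
\]
Since $d_A(w)\leq2$ for $w\in B$, we have $X\geq\sigma/2$. Hence $2k-\delta=(\lambda-2)X+\sigma\geq\lambda\sigma/2$.
\end{proof}

As $\lambda\eps(\lambda)=2+\frac2{\lambda-2}$, Claims \ref{Claim:A} and \ref{Claim:B} give
\begin{equation}\label{eq:key}
k(\lambda-4)+2\delta+\lambda\eta\leq2+\frac2{\lambda-2}.
\end{equation}
By Claim \ref{Claim:Min}, $\lambda\eta\geq2+\frac2{\lambda-1}$, and so
\begin{equation}\label{eq:key2}
k(\lambda-4)+2\delta\leq\frac2{(\lambda-1)(\lambda-2)}.
\end{equation}
If $n\geq12$, then $\lambda\geq1+\sqrt{11}>4.3$, and \eqref{eq:key2} yields $0.3k<\frac{2}{3.3\cdot2.3}<0.3$. Thus $k=0$ and $G$ is the fan. \hfill$\blacksquare$

\vspace{0.4cm}
\noindent
{\bf The case of $2\leq n\leq11$.}
\vspace{0.2cm}

For $2\leq n\leq5$ the fan is the only maximal outerplanar graph. So let $6\leq n\leq11$. We keep the notation above; Claims \ref{Claim:A}--\ref{Claim:B} and inequalities \eqref{eq:h}--\eqref{eq:key2} still hold.

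When $d$ is small there is a better bound on $\eta$. The equations at $v_1$ and $v_d$ give $\lambda\eta\geq2+x_2+x_{d-1}$. Adding $\eta$ to both sides, we get
\begin{equation}\label{eq:eta}
(\lambda+1)\eta\geq\lambda+2-\sum_{i=3}^{d-2}x_i\geq\lambda+6-d.
\end{equation}
Thus $\eta\geq1$ if $d=5$, and $\eta\geq\frac{\lambda}{\lambda+1}$ if $d=6$.

\begin{claim}\label{Claim:Six}
We have $d=4$ if and only if $n=6$, and in that case $G\cong G_1$.
\end{claim}

\begin{proof}
Suppose that $n=6$ and $d=5$. Then $\sigma=0$ and $x_3\leq3/\lambda<1$, so $\eta>1$ by \eqref{eq:eta}. Claim \ref{Claim:A} gives $\lambda^2-2\lambda=5-\eta<4$, contrary to \eqref{eq:low}.

Now let $d=4$. Then $k=n-5\geq1$ and $\eta=\lambda-x_2-x_3\geq\lambda-2$. By \eqref{eq:low} and Claims \ref{Claim:A} and \ref{Claim:B},
\begin{equation}\label{eq:four}
k+3\leq\lambda^2-2\lambda=4-\eta+\sigma\leq6-\lambda+\frac{4k}{\lambda}.
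\end{equation}
Comparing the two ends gives $\lambda(\lambda-3)\leq k(4-\lambda)$, so $\lambda<4$. The first inequality says that $k\leq(\lambda-3)(\lambda+1)$. Together these give $\lambda\leq(\lambda+1)(4-\lambda)$, that is, $\lambda^2-2\lambda\leq4$. Hence $k=1$, $n=6$ and $\lambda^2-2\lambda=4$. Both ends of \eqref{eq:four} now equal $4$, which forces $x_2=x_3=1$. So $v_2$ and $v_3$ have degree at least $\lambda>3$, and both are adjacent to the vertex of $B$. This is the graph $G_1$.
\end{proof}

From now on $n\geq7$ and $d\geq5$. It remains to show that $k=0$.

\begin{claim}\label{Claim:One}
$k\neq1$.
\end{claim}

\begin{proof}
Suppose that $B=\{w\}$, with parents $v_j$ and $v_{j+1}$. Then $n=d+2$, $\sigma=2x_w$ and $x_j+x_{j+1}=\lambda\sigma/2$. Add the equations at $v_j$ and $v_{j+1}$, with the convention $x_0=x_{d+1}=0$. Applying Claim \ref{Claim:Min} to the other vertices of $A$, we obtain
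\[
\frac{\lambda^2\sigma}{2}=2+(x_{j-1}+x_j+x_{j+1}+x_{j+2})+\sigma\leq2+\lambda-\frac{d-4}{\lambda-1}+\sigma,
\]
or equivalently
\begin{equation}\label{eq:one}
(\lambda^2-2)(\sigma-1)\leq7-(\lambda-1)^2-\frac{2(d-4)}{\lambda-1}.
\end{equation}

If $d\geq6$, then $\lambda-1\geq\sqrt7$, so the right side of \eqref{eq:one} is at most $-\frac4{\lambda-1}$. With Claims \ref{Claim:A} and \ref{Claim:Min} this gives
\[
\frac{4}{(\lambda-1)(\lambda^2-2)}\leq1-\sigma\leq\eps(\lambda)-\frac2{\lambda-1}=\frac{2}{\lambda(\lambda-1)(\lambda-2)}.
\]
Thus $\lambda^2-4\lambda+2\leq0$, and $\lambda\leq2+\sqrt2<1+\sqrt7$, a contradiction.

If $d=5$, then $\lambda-1\geq\sqrt6$. Since $t^2+2/t$ increases for $t\geq1$, the right side of \eqref{eq:one} is at most $1-2/\sqrt6<0.19$. As $\lambda^2-2>9.5$, we get $\sigma<1.02$. But $\eta\geq1$, so Claim \ref{Claim:A} gives $\sigma\geq2-\eps(1+\sqrt6)=2-\frac25\sqrt6>1.02$, again a contradiction.
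\end{proof}

\begin{claim}\label{Claim:Two}
$k\leq1$.
\end{claim}

\begin{proof}
Suppose that $k\geq2$, so that $n\geq8$. We first show that
\begin{equation}\label{eq:delta}
\delta\geq1-\frac2\lambda-\frac4{\lambda^2}.
\end{equation}
If some vertex of $B$ is a parent, let $p$ be the last such vertex in the ordering. Its later neighbors are not parents, so they have degree $2$, and by Lemma \ref{Lem:Order}(iii) there are at most two of them. Hence $\lambda x_p\leq2+4/\lambda$, and \eqref{eq:delta} follows from $\delta\geq1-x_p$.

Otherwise every vertex of $B$ has degree $2$, and its parents are consecutive vertices of $A$. Let $v_i$ and $v_j$ be the first and the last parent along the path, so $i<j$. The neighbors of $v_i$ are $u$, $v_{i+1}$, one vertex of $B$, and (if $i>1$) the vertex $v_{i-1}$, which has degree at most $3$. Hence $\lambda x_i\leq2+5/\lambda$, and the same bound holds for $x_j$. So $\delta\geq2(1-2/\lambda-5/\lambda^2)$, which implies \eqref{eq:delta} because $\lambda^2-2\lambda\geq6$.

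If $n\geq10$, then $\lambda\geq4$ and $\delta\geq\frac14$, so \eqref{eq:key2} gives $\frac12\leq\frac13$, which is absurd. Only three triples $(n,d,k)$ are left, and each violates \eqref{eq:key}, as Table \ref{tab-1} shows. In the table, the bounds on $\lambda$ come from \eqref{eq:h}, since $h(11/3)=\frac{55}9+\frac{48}{55}<7$ and $h(3.85)<7.93$. The bounds on $\delta$ and $\lambda\eta$ come from \eqref{eq:delta} and \eqref{eq:eta}, and they only improve as $\lambda$ grows.
\end{proof}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(n,d,k)$ & $\lambda$ & $\delta$ & $\lambda\eta$ & left side of \eqref{eq:key} & right side of \eqref{eq:key}\\
\hline
$(8,5,2)$ & $>11/3$ & $>1/7$ & $>11/3$ & $>3.28$ & $<3.2$\\
$(9,5,3)$ & $>3.85$ & $>1/5$ & $>3.85$ & $>3.8$ & $<3.1$\\
$(9,6,2)$ & $>3.85$ & $>1/5$ & $>3.05$ & $>3.15$ & $<3.1$\\
\hline
\end{tabular}
\caption{The three remaining cases of Claim \ref{Claim:Two}.}
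\label{tab-1}
\end{table}

By Claims \ref{Claim:One} and \ref{Claim:Two}, $G$ is the fan for $7\leq n\leq11$. With Claim \ref{Claim:Six} and Theorem \ref{Thm-Main}, this proves the following form of Theorem \ref{Thm-LN}.

\begin{thm}\label{Thm-All}
For every $n\geq2$ there is, up to isomorphism, exactly one outerplanar graph of order $n$ with maximum spectral radius. It is $K_1\vee P_{n-1}$ if $n\neq6$. If $n=6$, it is $G_1$, whose spectral radius is $1+\sqrt5$.
\end{thm}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate[label=above:$u$] (u) at (90:1);
\coordinate[label=left:$v_1$] (a) at (150:1);
\coordinate[label=left:$v_2$] (b) at (210:1);
\coordinate[label=below:$w$] (w) at (270:1);
\coordinate[label=right:$v_3$] (c) at (330:1);
\coordinate[label=right:$v_4$] (e) at (30:1);
\draw (u)--(a)--(b)--(w)--(c)--(e)--cycle;
\draw (u)--(b)--(c)--cycle;
\foreach \p in {u,a,b,w,c,e} \fill (\p) circle (1.7pt);
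\end{tikzpicture}
\caption{The extremal graph $G_1$ of order $6$, labeled as in Claim \ref{Claim:Six}.}
\label{fig1}
\end{figure}

\section*{Concluding remarks}

The framework of the proof is taken from earlier work. Tait and Tobin \cite{TT17} split the graph into a vertex of largest Perron entry, its neighbors and its non-neighbors, and expand $\lambda^2$ at that vertex. This expansion is older; see for instance \cite{FMS93}. Lin and Ning \cite{LN21} retain the loss at the ends of the path, our $\eta$, and reduce the problem to an upper bound on $\sigma$. Growing a triangulated polygon from a root is also a standard device, and Liu and O \cite{LO26} use it to assign vertices to faces in the hypergraph problem.

The main difference lies in the bound on $\sigma$. For $k\geq2$, Lin and Ning obtain $\lambda\sigma\leq5k-2$ by counting edges in each component of $G[B]$. This is effective only when $\lambda>5$, which accounts for their threshold $n\geq17$, and they exclude $k=1$ by moving edges. Claim \ref{Claim:B} lowers the coefficient from $5$ to $4$ and holds for every $k$. It comes from an identity that keeps the entries of later neighbors on $B$ instead of replacing them by $1$.

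The second difference is that Lemma \ref{Lem:Lower} and Claim \ref{Claim:Min} estimate the loss at the ends of the path for the fan and for $G$ to within $O(\lambda^{-3})$ of each other. As a result, neither the Shu--Hong bound nor any modification of the graph is needed, and the inequalities are accurate enough to replace the computer search.

\end{document}
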